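\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\ep}{\epsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}{\noindent{\it Proof:}\/ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf The Fano plane and the arithmetic-geometric mean\\
for curves of genus 3}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract}\\

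\noindent
A step of the arithmetic-geometric mean replaces a curve $C$ by a curve with
jacobian $\Jac(C)/L$, where $L\subset\Jac(C)[2]$ is lagrangian. Donagi and
Livn\'e performed this step for a general curve of genus $3$ by a chain of
three constructions. We show that one construction suffices, and that it works
for every curve of genus $3$ and every $L$. It is the duality between the
points and the lines of the Fano plane, applied to the fibers of a $7$-sheeted
cover of $\PP^1$. Between plane quartics it gives a correspondence of bidegree
$(3,3)$, which is the least possible. A general pair $(C,L)$ comes from exactly
$16$ such covers. The proof rests on a closure theorem: in any genus $g\geq3$,
every finite correspondence of bidegree $(3,3)$ inducing an isogeny of this
kind comes from the Fano plane. The curves which carry such a correspondence
depend on exactly $g+3$ moduli.

\section{Introduction}
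Each step of Gauss's arithmetic-geometric mean divides an elliptic curve by a
point of order $2$. In genus $g$ the problem is to start from a curve $C$ and a
lagrangian subgroup $L\subset\Jac(C)[2]$, and to construct a curve $C'$ with
$\Jac(C')\simeq\Jac(C)/L$. In genus $2$ this goes back to Richelot and Humbert
(see \cite{bome}); their construction is symmetric in the two curves, and the
isogeny comes from a correspondence of bidegree $(2,2)$. Donagi and Livn\'e
\cite{dl} solved the problem for a general curve of genus $3$. They apply the
trigonal construction, the bigonal construction and the trigonal construction
again, over three different projective lines, and they normalize and reglue the
curves in between. They also treat the general hyperelliptic curve, for the
subgroups given by pairings of its Weierstrass points. Formulas for the two
cases were found by Lehavi and Ritzenthaler \cite{lr} and by Smith \cite{smi1}.

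In this article we replace the chain by a single symmetric step, and we remove
all assumptions of generality. Suppose that the fibers of a $7$-sheeted cover
of $\PP^1$ are the points of a varying Fano plane. Then the lines of that plane
form a second $7$-sheeted cover. Our main result, Theorem~\ref{main}, says that
{\em every} pair $(C,L)$ of genus $3$ is obtained in this way: up to rational
components, $C$ is the curve of points and $C'$ is the curve of lines. When
both are plane quartics no rational components are needed. The isogeny is then
induced by the incidence correspondence, of bidegree $(3,3)$, and neither
degree can be lowered. For general $C$ we show that each $L$ arises from
exactly $16$ pencils, so that $C$ has exactly $2160$ pencils of degree $7$ with
monodromy group ${\rm GL}_3(\FF_2)$. In genus $g\geq4$, where no construction
exists for the general curve \cite{dl}, we classify the finite correspondences
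of bidegree $(3,3)$ which induce such isogenies. They give families of
dimension $g+3$, two more than Mestre's hyperelliptic families \cite{mes2}.

That the curves of points and of lines have isogenous jacobians is an instance
of a well-known argument of Gassmann and Sunada (see \cite{pr}). Smith
\cite{smi2} used polynomials with this monodromy group to obtain special
families of isogenies. Magaard, Shpectorov and V\"olklein \cite{msv} showed
that a general curve of genus $3$ has a map of degree $7$ with group
${\rm GL}_3(\FF_2)$. Our existence statement for a general curve can be deduced
from these facts, although we have not seen this noted. We argue in the
opposite direction and do not use \cite{msv}. A Chern class computation shows
that the isogeny is induced by some correspondence of bidegree $(3,3)$, and a
theorem of Poncelet type shows that every such correspondence closes up into
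Fano planes. This converse is what gives the count and the classification. A
closure theorem for correspondences between rational curves, under the
different hypothesis that one Fano configuration is given, is due to Mestre
\cite{mes1}.

The ground field is algebraically closed of characteristic $0$. By the
Lefschetz principle we may use the language of complex topology. Curves are
smooth, projective and connected unless we say otherwise.

\section{Preliminaries}\label{prel}
\noindent{\bf Polarizations.} For a homomorphism $\phi:A\ra A'$ of principally
polarized abelian varieties let $\phi^\dagger:A'\ra A$ be its dual. We call an
isogeny $\phi$ a {\em doubling isogeny} if $\phi^\dagger\phi=2$. This holds if
and only if its kernel $L$ is a lagrangian subgroup of $A[2]$ and $\phi$
identifies $A/L$, with its induced principal polarization, with $A'$. In that
case $-\phi$ and $\phi^\dagger$ are also doubling isogenies. In dimension $3$
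there are $135$ lagrangian subgroups. The jacobian of a disconnected curve is
the product of the jacobians of its components.

\medskip

\noindent{\bf Correspondences.} A correspondence is an effective divisor $D$ on
$C\times C'$. We write $D^t$ for its transpose and $D(x)$ for the divisor it
cuts on $\{x\}\times C'$. Its bidegree is $(d,d')=(\deg D(x),\deg D^t(y))$. It
is {\em finite} if it contains no fiber of either projection. The diagonal is
denoted by $\Delta$. We use the following facts; for the first three see
\cite[Section 11.5]{bl}.
\begin{enumerate}
\item Every line bundle on $C\times C'$, and hence every correspondence,
induces a homomorphism $\Jac(C)\ra\Jac(C')$. All homomorphisms occur, and the
line bundles inducing $0$ are those of the form $M\boxtimes M'$.
\item If $D$ induces $\phi$, then $D^t$ induces $\phi^\dagger$, and
$D^2=2dd'-{\rm tr}(\phi^\dagger\phi\,|\,H^1(C))$.
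\item If $D$ is finite, then $D^tD:x\mapsto\sum_{y\in D(x)}D^t(y)$ is a finite
symmetric correspondence inducing $\phi^\dagger\phi$. It contains $\Delta$ with
multiplicity at least $d$, and exactly $d$ if $D$ is reduced.
\item Suppose that $C$ and $C'$ have the same genus $g\geq2$. A nonconstant map
between them is an isomorphism, so a finite correspondence with $d=1$ or $d'=1$
is the graph of an isomorphism. Hence a correspondence inducing a doubling
isogeny has $d,d'\geq2$.
\end{enumerate}

\begin{lemma}\label{form}
Let $F$ be a finite symmetric correspondence on $C\times C$, of bidegree
$(m,m)$ with $m>0$, which induces $0$. Then there are a line bundle $M$ of
degree $m$, a subspace $W\subset H^0(M)$ without base points, and a
nondegenerate tensor $\beta\in W\otimes W$ whose divisor is $F$. If $\Delta$
has multiplicity $1$ in $F$, then $\beta$ is alternating. If moreover
$\dim W=2$, then $F=C\times_{\PP^1}C$ for the map defined by $W$.
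\end{lemma}
\begin{pf}
By fact 1 and symmetry, $\cO(F)=M\boxtimes M$. An equation
$\beta\in H^0(M)\otimes H^0(M)$ of $F$ is symmetric or alternating, according
as its order along $\Delta$ is even or odd. Let $W$ be the smallest subspace
with $\beta\in W\otimes W$. A base point of $W$ would give a fiber contained in
$F$. In the last case $\beta=s\wedge t$, which is the equation of the fiber
product for the map $s/t$.
\end{pf}

In particular, if $m=2$ and $C$ has genus at least $2$, then $C$ is
hyperelliptic and $F(x)$ runs through its $g^1_2$.

\section{The Fano construction}\label{fano}
The Fano plane $\PP^2(\FF_2)$ has $7$ points, $7$ lines and $21$ flags. It is
the only system of triples on $7$ points in which each pair of points lies in
exactly one triple. Its automorphism group is $G={\rm GL}_3(\FF_2)$.

A {\em Fano cover} is given by a finite set $S\subset\PP^1$ and a homomorphism
$\pi_1(\PP^1\setminus S)\ra G$, up to conjugation. The actions on points, lines
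and flags define smooth projective curves $X$, $X'$ and $D$, which may be
disconnected, and a diagram
\[
\begin{array}{ccccc}
&&D&&\\
&\swarrow&&\searrow&\\
X&&&&X'\\
&{\scriptstyle f}\searrow&&\swarrow{\scriptstyle f'}&\\
&&\PP^1&&
\end{array}
\]
The upper maps have degree $3$ and the lower ones degree $7$. We also write $D$
for the image of the flag curve in $X\times X'$, and call it the incidence
correspondence. Passing to the dual plane interchanges $X$ and $X'$.

\begin{proposition}\label{isog}
The incidence correspondence of a Fano cover induces a doubling isogeny
$\phi:\Jac(X)\ra\Jac(X')$.
\end{proposition}
\begin{pf}
A point lies on three lines, and two distinct points lie on one. Hence
$D^tD=2\Delta+X\times_{\PP^1}X$. The last term induces $f^*f_*=0$, so
$\phi^\dagger\phi=2$. Dually $\phi\phi^\dagger=2$, so $\phi$ is an isogeny.
\end{pf}

We call the lagrangian subgroup $\ker\phi$ the {\em kernel} of the cover. We
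need three properties of the ramification when $X$ is connected, of genus $g$.
\begin{enumerate}
\item The nontrivial elements of $G$ have cycle types $2^21^3$, $3^21$,
$4\,2\,1$ and $7$ on points. They contribute $2$, $4$, $4$ and $6$ to the total
ramification $2g+12$. So there are at most $g+6$ branch points, with equality
exactly when all local monodromies are involutions. We then call the cover
{\em simple}. Simple covers with ordered branch points form a smooth variety
$\cH_g$ of pure dimension $g+6$, on which the branch points are local
coordinates. The map $\cH_g\ra\cM_g$ is constant on the orbits of
${\rm PGL}_2$.
\item A simple cover has monodromy group $G$, because the proper transitive
subgroups of $G$ have order $7$ or $21$. The orbits of $G$ on triples have
sizes $7$ and $28$, so a simple cover is determined by the map $f$.
\item Over a branch point of a simple cover, $f$ has two ramification points
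$x_1,x_2$ and $f'$ has two ramification points $y_1,y_2$. The correspondence
$D$ passes through all four points $(x_i,y_j)$, and is \'etale there over both
$X$ and $X'$. Indeed, the local monodromy is a transvection, with center $c$
and axis $a$. Its $2$-cycles on points are the sets $m\setminus\{c\}$, for the
two lines $m\neq a$ through $c$. The lines it moves are those missing $c$, and
each of them meets each $m\setminus\{c\}$ once. So the flags over $(x_i,y_j)$
form a single $2$-cycle.
\end{enumerate}

\begin{remark}{\rm
Disconnected Fano covers include the two constructions used in \cite{dl}. If
the monodromy fixes a line, then $X$ splits into a $4$-sheeted and a
$3$-sheeted cover, and the six other lines are the pairs of sheets of the
first. This is Recillas's trigonal construction. When the $3$-sheeted cover is
rational it is the hyperelliptic construction of \cite[Section 5]{dl}. If the
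monodromy fixes a flag $(c,a)$, then the four points off $a$ and the four lines
missing $c$ are related by the bigonal construction.}
\end{remark}

\section{Correspondences of low degree}\label{low}
We now prove a converse to Proposition~\ref{isog}. No map to $\PP^1$ is assumed
in it.

\begin{theorem}\label{closure}
Let $C$ and $C'$ be curves of genus $g\geq3$, and let $D\subset C\times C'$ be
a finite correspondence of bidegree $(3,3)$ inducing a doubling isogeny $\phi$.
Then $D$ is the incidence correspondence of a Fano cover with $X=C$ and
$X'=C'$.
\end{theorem}
\begin{pf}
If $D$ were not reduced it would be $2\Gamma_1+\Gamma_2$, with the $\Gamma_i$
graphs of isomorphisms, and $\phi$ would be injective on points of order $2$.
So $D$ is reduced. Lemma~\ref{form} applies to
\[ F=D^tD-2\Delta \qquad\mbox{and}\qquad F'=DD^t-2\Delta . \]
It gives line bundles $M$, $M'$ of degree $7$ and nondegenerate tensors
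$\beta\in\Lambda^2W$, $\beta'\in\Lambda^2W'$. By the theorems of Riemann--Roch
and Clifford, $h^0(M)$ and $h^0(M')$ are at most $5$. So each of $W$, $W'$ has
dimension $2$ or $4$.

Suppose $\dim W=2$. Then $F=C\times_{\PP^1}C$ for a map $f$ of degree $7$. This
map is constant on each $D^t(y)$. So there is a map $f':C'\ra\PP^1$, also of
degree $7$, with $f(x)=f'(y)$ on $D$. The points of a general fiber of $f'$
give seven triples in the corresponding fiber of $f$. The equality
$D^tD=2\Delta+F$ says that each pair of points lies in exactly one triple. So
the fibers form a family of Fano planes, as required. The case $\dim W'=2$ is
symmetric. We assume from now on that $\dim W=\dim W'=4$, and derive a
contradiction in four steps.

\medskip
\noindent{\em Step 1. No map $h':C'\ra\PP^1$ of degree $m$, with
$1\leq m\leq5$, is constant on the general divisor $D(x)$.}

Such a map gives $h:C\ra\PP^1$, also of degree $m$, with $h(x)=h'(y)$ on $D$.
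Then $Z=C\times_{\PP^1}C'-D$ is a finite correspondence of bidegree $(m-3,m-3)$
inducing $-\phi$. By fact 4 we have $m=5$. Lemma~\ref{form}, applied to
$Z^tZ-2\Delta$, shows that $C$ is hyperelliptic and that each divisor of its
$g^1_2$ lies in a fiber of $h$. So $h$ has even degree, a contradiction.

\medskip
\noindent{\em Step 2. The divisors $D^t(y)$ span a family of lines in $\PP^3$,
of degree at most $11$.}

Let $\psi:C\ra\PP^3$ be the map defined by $W$. Its image spans $\PP^3$, and
since $7$ is prime, $\psi$ is birational onto its image. We view $\beta$ as a
symplectic form on $W^*$. For general $y$ the three points of $D^t(y)$ have
distinct images, which are pairwise orthogonal. So they lie on an isotropic
line $\ell(y)\subset\PP^3$. The same statements hold for the map $\psi'$
defined by $W'$ and the divisors $D(x)$.

Let $p$, $p'$ be the projections of $D$ to $C$, $C'$. We have $D^2=18-4g$, so
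by adjunction
\[ \deg\omega_D=8g+6,\qquad \deg\omega_{D/C'}=2g+12 . \]
The rank $3$ bundle $E=p'_*p^*M$ therefore has degree $21-(g+6)=15-g$. The
image of $W\otimes\cO_{C'}\ra E$ has rank $2$. Its determinant $H$ is the line
bundle of the Pl\"ucker map $y\mapsto\ell(y)$. Let $Q$ be the quotient of $E$
by the saturation of this image. By duality for $p'$, the map $E\ra Q$
corresponds to a map
\[ p^*M\ra p'^*Q\otimes\omega_{D/C'} . \]
Its three values over a general $y$ are the coefficients of the linear relation
among three distinct collinear points, so none of them is zero. The map is thus
nonzero on every component of $D$, and $21\leq3\deg Q+2g+12$. Hence
\[ \deg H\leq 15-g-\deg Q\leq 12-g/3\leq11 . \]

\medskip
\noindent{\em Step 3. The condition for two of these lines to meet factors.}

Let $\gamma(y)\in\Lambda^2W^*$ be the Pl\"ucker vector of $\ell(y)$. Then
$I(y,y')=\gamma(y)\wedge\gamma(y')$ is a symmetric section of $H\boxtimes H$,
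which vanishes exactly when the two lines meet. It is not identically zero.
Indeed, lines which meet pairwise are coplanar or concurrent, and the isotropic
lines through a point $v$ lie in the plane $v^\perp$. In both cases $\psi(C)$
would lie in a plane.

We claim that $\beta'$ divides $I$. Clearly $I$ vanishes on $\Delta$. Let
$(y,y')$ be a general point of another component $\Gamma$ of $F'$. The
multiplicity $\mu$ of $\Gamma$ in $F'$ is the number of points common to
$D^t(y)$ and $D^t(y')$. In particular the two lines meet, and $I$ vanishes on
$\Gamma$. If $\mu=2$, then $\ell(y)=\ell(y')$ along $\Gamma$. Normalize the two
Pl\"ucker vectors locally by setting the same coordinate equal to $1$. The
identity
\[ -2I=(\gamma(y)-\gamma(y'))\wedge(\gamma(y)-\gamma(y')) \]
then shows that $I$ vanishes to order at least $2$ on $\Gamma$. If $\mu=3$,
then $y-y'$ lies in the finite group $\ker\phi^\dagger$ along $\Gamma$. This
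cannot happen, since the difference map $C'\times C'\ra\Jac(C')$ contracts no
curve other than $\Delta$. The claim follows.

Thus $I/\beta'$ is a nonzero alternating section of $B\boxtimes B$, where
$B=H\otimes M'^{-1}$ has degree at most $4$. As $h^0(B)\leq3$, we get
\begin{equation}\label{factor}
I=\beta'\cdot(s\wedge t)
\end{equation}
for independent $s,t\in H^0(B)$. The function $\tau=s/t$ has degree $2$, $3$ or
$4$.

\medskip
\noindent{\em Step 4. Conclusion.}

Let $x$ be general, write $D(x)=y_1+y_2+y_3$, and put
$b_i=\beta'(y_i,\cdot)\in W'$. Each $b_i$ vanishes on $D(x)$. The points
$\psi'(y_i)$ are distinct and collinear. So up to scale the $b_i$ satisfy
exactly one linear relation, and all its coefficients are nonzero.

The lines $\ell(y_i)$ pass through $\psi(x)$ and lie in the plane
$\psi(x)^\perp$, so their Pl\"ucker vectors are dependent. By (\ref{factor})
there are constants $a_i$, not all zero, with
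\[ \tau\sum a_ib_i=\sum a_i\,\tau(y_i)\,b_i . \]
Put $u_x=\sum a_ib_i$. If $u_x=0$, the uniqueness of the relation gives
$\tau(y_1)=\tau(y_2)=\tau(y_3)$, which Step 1 excludes for general $x$. So
$u_x$ is a nonzero element of
\[ V=\{u\in W' : \tau u\in W'\} \]
which vanishes on $D(x)$. Since $x$ varies, $\dim V\geq2$. All elements of $V$
vanish on the polar divisor of $\tau$. So if $\dim V=2$, then $V$ defines a map
of degree at most $5$ which is constant on the general $D(x)$, contrary to
Step 1.

Hence $V$ has codimension at most $1$ in $W'$. Then
$V_2=\{u\in V:\tau u\in V\}$ has codimension at most $1$ in $V$, and
$V_3=\{u\in V_2:\tau u\in V_2\}$ has codimension at most $1$ in $V_2$. So $V_3$
contains some $u\neq0$, and $u,\tau u,\tau^2u,\tau^3u$ is a basis of $W'$. But
then $\psi'$ factors through $\tau$, whereas it is birational onto its image.
This contradiction completes the proof.
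\end{pf}

Between plane quartics nothing smaller can occur.

\begin{lemma}\label{minimal}
Let $C$ and $C'$ be smooth plane quartics. A correspondence $D$ inducing a
doubling isogeny $\phi:\Jac(C)\ra\Jac(C')$ has both degrees at least $3$.
\end{lemma}
\begin{pf}
Suppose not. After discarding fibers and perhaps transposing, $D$ is finite of
bidegree $(2,d')$. The map sending $x$ to the line spanned by $D(x)$ is the
composition of $x\mapsto[D(x)]\in\Theta'\subset\Pic^2(C')$ with the Gauss map
of the smooth divisor $\Theta'$. It pulls back $\cO(1)$ to a line bundle of
degree $\phi^*\Theta'\cdot C=6$. So the relation ``$y$ lies on the line spanned
by $D(x)$'' is a correspondence of bidegree $(4,6)$ inducing $0$. Subtracting
$D$ leaves a correspondence of bidegree $(2,6-d')$ inducing $-\phi$. We may
therefore assume that $D$ is finite of bidegree $(2,2)$ or $(2,3)$.

In the first case Lemma~\ref{form}, applied to $D^tD-2\Delta$, shows that $C$
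is hyperelliptic. In the second case $D$ is reduced, since a double component
would leave a residual fiber. Apply Lemma~\ref{form} to $DD^t-2\Delta$. A line
bundle of degree $4$ has at most three independent sections, so this
correspondence is $C'\times_{\PP^1}C'$ for a map of degree $4$. Each pair of
points in a general fiber is then $D(x)$ for exactly one $x$. Taking
complementary pairs gives an involution $\iota$ of $C$ with
$\phi(1+\iota_*)=0$. So $\iota_*=-1$, and $C$ is again hyperelliptic.
\end{pf}

\section{The generic genus $3$ case}\label{generic}
Let $C$ and $C'$ be curves of genus $3$ with jacobians $J$ and $J'$, and let
$\phi:J\ra J'$ be a doubling isogeny. The line bundles $N$ on $C\times C'$ of
bidegree $(3,3)$ which induce $\phi$ form a component $P\simeq J\times J'$ of
the Picard scheme. We look for those which have a section.

The Serre dual of $N$ has bidegree $(1,1)$ and induces $-\phi$, so $H^2(N)=0$
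by fact 4. The cohomology of the bundles $N$ is therefore computed, compatibly
with base change, by a map $E_0\ra E_1$ of vector bundles on $P$. Let
$\Sigma\subset P$ be the scheme where this map fails to be injective.

\begin{lemma}\label{chern}
The virtual bundle $E_1-E_0$ has rank $5$, and $c_6(E_1-E_0)=8$.
\end{lemma}
\begin{pf}
Let $\eta$, $\eta'$ be the classes of points on $C$, $C'$, and let $\theta$,
$\theta'$ be the polarizations of $J$, $J'$. A suitably normalized Poincar\'e
bundle on $C\times C'\times P$ has class
$3\eta+3\eta'+\delta_0+\delta+\delta'$. Here
$\delta_0\in H^1(C)\otimes H^1(C')$ corresponds to $\phi$, and
$\delta\in H^1(C)\otimes H^1(J)$ and $\delta'\in H^1(C')\otimes H^1(J')$ are
the universal classes. By fact 2 and \cite[Chapter VIII, \S2]{acgh},
\[ \delta_0^2=-12\eta\eta',\qquad \delta^2=-2\eta\theta,\qquad
\delta'^2=-2\eta'\theta' . \]
The Todd class of $C\times C'$ is $\exp(-2\eta-2\eta')$. If $\pi$ is the
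projection to $P$, the Grothendieck--Riemann--Roch theorem gives
\[ {\rm ch}(E_0-E_1)=\pi_*\exp(\eta+\eta'+\delta_0+\delta+\delta')
=(1-\theta)(1-\theta')+\xi-6 , \]
where $\xi=\pi_*(\delta_0\delta\delta')$. So the rank of $E_1-E_0$ is $5$, and
its total Chern class is
\[ \exp({\rm ch}_1-{\rm ch}_2)=\exp(\theta+\theta'-\xi+\theta\theta') . \]

Up to sign, $\xi$ is the pullback by $\phi\times1$ of the Poincar\'e class on
$J'\times J'$. On $J\times J$, with polarizations $\theta_1,\theta_2$ of the
factors and Poincar\'e class $\rho$, the Riemann--Roch theorem for abelian
varieties gives $\int\exp(a\theta_1+b\theta_2+c\rho)=(ab-c^2)^3$. The map
$1\times\phi:J\times J\ra J\times J'$ has degree $8$, and it pulls back
$\theta,\theta',\xi$ to $\theta_1,2\theta_2,\pm2\rho$. Hence
\[ \int_P\exp(a\theta+b\theta'-\xi)=\frac{(2ab-4)^3}{8}=(ab-2)^3 . \]
Multiplying the integrand by $\theta\theta'$ amounts to applying
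$\partial_a\partial_b$. Therefore
\[ c_6(E_1-E_0)=\sum_{k=0}^3\frac{(\partial_a\partial_b)^k}{k!}(ab-2)^3
\Big|_{a=b=1}=-1-3+6+6=8 , \]
as asserted.
\end{pf}

\begin{proposition}\label{quartics}
Every doubling isogeny between the jacobians of two smooth plane quartics $C$
and $C'$ is induced by a Fano cover with $X=C$ and $X'=C'$.
\end{proposition}
\begin{pf}
If $\Sigma$ were empty, $E_1/E_0$ would be a vector bundle of rank $5$ with
$c_6\neq0$. So some correspondence of bidegree $(3,3)$ induces the isogeny. It
is finite, since otherwise we could discard a fiber and contradict
Lemma~\ref{minimal}. Now apply Theorem~\ref{closure}.
\end{pf}

We now count the choices in the construction. A {\em Fano pencil} on $C$ is a
base point free pencil of degree $7$ whose monodromy group is $G$. It
determines a Fano cover, up to automorphisms of $\PP^1$.

\begin{theorem}\label{count}
Let $C$ be a general curve of genus $3$. Each lagrangian subgroup
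$L\subset\Jac(C)[2]$ is the kernel of exactly $16$ Fano pencils on $C$. In all,
$C$ has $2160$ Fano pencils, and they are all simple.
\end{theorem}
\begin{pf}
The map $(A,L)\mapsto(A/L,A[2]/L)$ is an involution of the moduli space of
pairs. Hence $J/L$ is general too, and is the jacobian of a plane quartic $C'$
without automorphisms. By Torelli's theorem there are just two doubling
isogenies $\pm\phi:J\ra J'$ with kernel $L$.

Covers with at most $8$ branch points depend on at most $5$ moduli. So every
Fano cover with $X=C$ is simple. By generic smoothness, the map
$\cH_3\ra\cM_3$ is smooth of relative dimension $3$ at each such cover. So
there are finitely many up to ${\rm PGL}_2$, and at each of them the kernel of
the differential consists of the motions of the branch points by vector fields
on $\PP^1$.

By Theorem~\ref{closure} and Lemma~\ref{minimal}, the Fano pencils with kernel
$L$ are in bijection with the correspondences of bidegree $(3,3)$ on
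$C\times C'$ which induce $\phi$ or $-\phi$. In particular $\Sigma$ is finite,
and $h^0(N)=1$ at each of its points. By Porteous's formula
\cite[Chapter II, \S4]{acgh} and Lemma~\ref{chern}, $\Sigma$ has length $8$.
The same holds for $-\phi$. It remains to show that $\Sigma$ is reduced. A
tangent vector to $\Sigma$ is a first order deformation of $N$ to which the
section extends. So we must show that every first order deformation $D_\ep$ of
an incidence correspondence $D$ inside $C\times C'$ is trivial.

We first show that the pencil deforms with $D$. The resultant of $D_\ep(x)$ and
$D_\ep(x')$ defines a symmetric deformation $D_\ep^tD_\ep$ of $D^tD$. It
contains $3\Delta$, since near a general point of the diagonal its equation is
a product $\prod_{i}(y_i(x)-y_i(x'))$ over the three branches $y_i$ of $D_\ep$.
The identity component of the Picard scheme of $C\times C$ is $J\times J$. So,
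as in Lemma~\ref{form}, $D^t_\ep D_\ep-2\Delta$ is the divisor of some
$\beta_\ep\in\Lambda^2H^0(M_\ep)$, for a deformation $M_\ep$ of
$M=f^*\cO(1)$. The module $H^0(M_\ep)$ is free of rank $5$, and $\beta_\ep$
reduces to $s\wedge t$, where $f=s/t$. A bivector in three variables is
decomposable, so we can write
\[ \beta_\ep=s_\ep\wedge t_\ep+\ep\,u\wedge v , \]
where $s_\ep,t_\ep$ lift $s,t$, and either $u\wedge v=0$ or $s,t,u,v$ are
independent in $H^0(M)$. Put $f_\ep=s_\ep/t_\ep$, $U=u/t$ and $V=v/t$. For
general $y$, the three points $z_1,z_2,z_3$ of $D_\ep^t(y)$ satisfy
\begin{equation}\label{first}
f_\ep(z_i)-f_\ep(z_j)+\ep\bigl(U(z_i)V(z_j)-V(z_i)U(z_j)\bigr)=0 .
\end{equation}
Summing cyclically, we find that the three points $(U(z_i),V(z_i))$ are
collinear modulo $\ep$.

Suppose that $s,t,u,v$ are independent. They map $C$ birationally onto a curve
of degree $7$ spanning $\PP^3$. A general fiber of $f$ goes to seven distinct
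points of a plane, and each of the seven Fano lines goes into a line. These
seven lines cannot be distinct, because in characteristic $0$ the diagonal
points of a complete quadrangle are not collinear. If two of them coincide,
that line contains five of the points, and hence all seven. A plane through
this line and one more point of the curve would then contain the curve. So
$u\wedge v=0$.

By (\ref{first}), $f_\ep$ is now constant on the divisors $D^t_\ep(y)$. It
therefore descends, along the finite flat projection of $D_\ep$, to a
deformation $f'_\ep$ of $f'$ with $f_\ep(x)=f'_\ep(y)$ on $D_\ep$. Let
$\dot f\in H^0(f^*T_{\PP^1})$ and $\dot f'\in H^0(f'^*T_{\PP^1})$ be the two
variations. Their values at the ramification points are the variations of the
critical values. By property 3 of Section~\ref{fano}, $D_\ep$ identifies the
germ of $f_\ep$ at $x_i$ with the germ of $f'_\ep$ at $y_j$. So over each
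branch point
\[ \dot f(x_1)=\dot f(x_2)=\dot f'(y_1)=\dot f'(y_2) . \]
A deformation of a map with simple ramification points is determined by its
critical values. Hence $f_\ep$ is a tangent vector to $\cH_3$, and it does not
deform $C$. After subtracting a vector field on $\PP^1$ from both variations,
we may thus assume that all the displayed values vanish. Then $\dot f$ and
$\dot f'$ come from vector fields on $C$ and $C'$, so they are zero. Thus
$D_\ep$ lies in the undeformed reduced curve $C\times_{\PP^1}C'$. Its normal
vector field vanishes at a general point of $D$, and so $D_\ep$ is trivial.
\end{pf}

\begin{remark}{\rm
Although the proof uses $C'$, the pencils can be recognized on $C$ alone. By
counting moduli, a general $C$ has finitely many pencils of degree $7$ with
nine fibers of type $2^21^3$. Their monodromy group is $G$ or $A_7$. The Fano
pencils are those for which the $35$-sheeted curve of triples has a $7$-sheeted
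component, and this component is $C'$. We do not give equations for the $16$
pencils with a given kernel.}
\end{remark}

\section{Arbitrary curves of genus $3$}\label{all}
When $C$ specializes, the cover may become disconnected. This allows the
construction to cover hyperelliptic curves and decomposable quotients as well.
We can now state the main theorem.

\begin{theorem}\label{main}
Let $C$ be any curve of genus $3$, and let $L\subset\Jac(C)[2]$ be any
lagrangian subgroup.
\begin{enumerate}
\item There is a Fano cover of $\PP^1$ with kernel $L$ in which $C$ is a
component of $X$, and all other components of $X$ are rational. Incidence
induces an isomorphism $\Jac(C)/L\simeq\Jac(X')$ of principally polarized
abelian varieties.
\item If $C$ is a plane quartic and $\Jac(C)/L$ is the jacobian of a smooth
plane quartic $C'$, one can take $X=C$ and $X'=C'$. The isogeny is then induced
by a correspondence of bidegree $(3,3)$, and by none with either degree
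smaller.
\item If $C$ is general, there are exactly $16$ such covers with $X=C$, up to
automorphisms of $\PP^1$.
\end{enumerate}
\end{theorem}
\begin{pf}
Part 2 follows from Proposition~\ref{quartics} and Lemma~\ref{minimal}, and
part 3 was proved in Theorem~\ref{count}.

For part 1, choose a smooth family over a discrete valuation ring with special
fiber $C$, whose geometric generic fiber is general. We make finite base
changes when needed. The subgroup $L$ extends to a lagrangian subgroup scheme
$\cL$ of the relative jacobian. By Theorem~\ref{count} the generic fiber has a
Fano pencil with kernel $\cL$.

The space of admissible $G$-covers is proper (\cite{hm}, \cite{acv}). So the
Galois closure of this pencil extends to a $G$-cover $\cY\ra\cB$ of families of
nodal curves, \'etale away from the nodes and the branch sections. The special
fiber of $\cB$ is a tree of smooth rational curves $B_1,\dots,B_r$. Let $\cX$
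and $\cX'$ be the quotients of $\cY$ by the stabilizers of a point and of a
line. They are families of nodal curves of arithmetic genus $3$. Over each
$B_i$ we obtain a Fano cover, with curves $X_i$ and $X_i'$. The curves
$\coprod X_i$ and $\coprod X_i'$ are the normalizations of the special fibers
$\cX_0$ and $\cX'_0$.

By uniqueness of the stable model, $\cX_0$ is $C$ with trees of rational curves
attached. Say $C\subset X_1$. By Proposition~\ref{isog}, $\Jac(X_1')$ has
dimension $3$. Hence $\cX'_0$ is of compact type, with jacobian $\Jac(X_1')$.
The relative jacobians of $\cX$ and $\cX'$ are therefore abelian schemes, and
the isogeny of their generic fibers extends to an isogeny with kern $\cL$.

On the special fiber this isogeny is induced by the incidence correspondence
over $B_1$. Indeed, a general point of $C$ extends to a section of $\cX$ over
which the cover is \'etale, and the three lines through the section specialize
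to the three lines through the point. Differences of such points generate
$\Jac(C)$. So the Fano cover over $B_1$ has kernel $L$.
\end{pf}

\section{The case of genus $\geq4$}
For a generic curve of genus $g\geq4$ no lagrangian quotient of the jacobian is
a jacobian \cite[Section 7]{dl}. We determine the dimension of the locus where
the quotient is a jacobian and the isogeny comes from a correspondence of the
kind found in genus $3$. Isogenies which require a larger bidegree are not
classified here.

\begin{theorem}
Let $g\geq3$. Let $Z_g\subset\cM_g$ be the set of curves $C$ which admit a
finite correspondence of bidegree $(3,3)$ to some curve $C'$ inducing a
doubling isogeny. Then $\dim Z_g=g+3$. For the general curve in some component
of this dimension, $C'$ can be taken not isomorphic to $C$.
\end{theorem}
\begin{pf}
By Proposition~\ref{isog} and Theorem~\ref{closure}, $Z_g$ is the set of
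connected curves $X$ of genus $g$ which occur in Fano covers. (A subgroup of
$G$ which is transitive on points has order divisible by $7$, so it is also
transitive on lines.) Such covers have at most $g+6$ branch points. So $Z_g$ is
constructible, of dimension at most $g+3$.

We show by induction that some component of $\cH_g$ has image of dimension
$g+3$ in $\cM_g$, and has $X\not\simeq X'$ at its general point. For $g=3$ this
follows from Theorem~\ref{count}. Here $X\not\simeq X'$ because a very general
jacobian has endomorphism ring $\ZZ$, which contains no doubling isogeny.

Take a general cover in such a component for the genus $g$, with curves $X$ and
$X'$. Every involution of $G$ is a product of two commuting involutions.
Splitting one branch point accordingly gives a family of simple covers of genus
$g+1$. As the two new branch points come together, the family tends to an
admissible cover of a union of two rational curves. Over the first lies the
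original cover. Over the second lies a cover with monodromy group
$(\ZZ/2\ZZ)^2$ and three branch points, all of whose components are rational.
The stable limits of the curves of points and of lines are thus singular, and
their only nonrational components have normalizations $X$ and $X'$
respectively.

Since $\cH_{g+1}$ has finitely many components, one of them has these limits
for a dense set of the original covers. The closure of its image in
$\overline{\cM}_{g+1}$ is irreducible, is not contained in the boundary, and
meets the boundary in dimension at least $g+3$. So its dimension is $g+4$. If
its curves of points and of lines were generically isomorphic, their stable
limits would be isomorphic too, and we would have $X\simeq X'$. This completes
the induction.
\end{pf}

\end{document}
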